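\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\w}{{\omega}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\sph}{{{\mathbb S}^{d-1}}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{{\mathbf 1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Spectral density of the magnetic scattering matrix]
{An elementary proof of the high energy spectral density formula
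for the magnetic scattering matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bulger and Pushnitski found the limiting density, at high energy, of the
eigenvalues of the scattering matrix for a short-range magnetic
Schr\"odinger operator. Their proof rests on Yafaev's complete asymptotic
expansion of the scattering amplitude. A short proof of the same theorem
is given here. It starts from the textbook stationary formula for the
scattering matrix and uses neither asymptotic expansions nor
pseudodifferential operators.
\end{abstract}

\maketitle

\section{Main result and discussion}

\subsection{Main result}
Let $d\geq2$, and let
$$
H_0=-\Delta,\qquad H=(i\nabla+A)^2+V\qquad\text{in } L^2(\R^d),
$$
where $A:\R^d\to\R^d$ and $V:\R^d\to\R$ are smooth. With the notation
$\jap{x}=(1+\abs{x}^2)^{1/2}$, suppose that for some $\rho>1$ and every
multi-index $\alpha$,
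\begin{equation}
\label{eq.decay}
\abs{\partial^\alpha A(x)}+\abs{\partial^\alpha V(x)}
\leq C_\alpha\jap{x}^{-\rho-\abs{\alpha}}.
\end{equation}
Let $S(k)$ be the scattering matrix of the pair $H_0$, $H$ at the energy
$k^2$ (see Section~\ref{sec.S}). It is unitary on $L^2(\sph)$ and differs
from the identity by a compact operator. So $\varphi(S(k))$ has finite
rank whenever $\varphi$ is a function on the unit circle $\T$ which
vanishes near $1$.

An oriented line in $\R^d$ is described by its direction $\w\in\sph$ and
its impact parameter $\xi\in\Lambda_\w=\{x\in\R^d:x\cdot\w=0\}$.
The circulation of $A$ along this line is
$$
M(\w,\xi)=\int_{-\infty}^\infty A(\xi+t\w)\cdot\w\,\dd t .
$$
We write $\dd\w$ and $\dd\xi$ for the Euclidean surface measures on $\sph$
and $\Lambda_\w$. The purpose of this paper is to give a simple proof of
the following theorem.

\begin{theorem}[Bulger and Pushnitski \cite{BP2}]
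\label{thm.main}
Assume \eqref{eq.decay}. If $\varphi\in C(\T)$ vanishes near the point
$1$, then
\begin{equation}
\label{eq.main}
\lim_{k\to\infty}k^{-d+1}\Tr\varphi(S(k))
=(2\pi)^{-d+1}\int_\sph\int_{\Lambda_\w}
\varphi(e^{iM(\w,\xi)})\,\dd\xi\,\dd\w .
\end{equation}
\end{theorem}

\subsection{Discussion}

\emph{Comparison with the original proof:}
The argument of \cite{BP2} starts from a difficult theorem of Yafaev
\cite{Ya1}, which describes the integral kernel of $S(k)$ to all orders in
$k^{-1}$ and in smoothness. This description is converted into a
representation of $S(k)$ as a semiclassical pseudodifferential operator
on the sphere. The symbolic calculus then gives the traces of high powers
of $S(k)-I$ and its adjoint, and \eqref{eq.main} follows by polynomial
approximation. We know of no other earlier proof.

Below, nothing is taken from \cite{BP2} or \cite{Ya1}, and the kernel of
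$S(k)$ never appears. The only quoted result is
Proposition~\ref{prop.stat}, which collects classical facts about
scattering at a fixed energy. All estimates involving the limit
$k\to\infty$ are proved in full.

\emph{Related work:}
The closest work in method is that of Ingremeau \cite{In} on
semiclassical scattering by compactly supported non-trapping potentials.
He uses a resolution of the identity by Gaussian states on the sphere, and
finds the action of the scattering matrix on them from an approximate
solution and a resolvent bound. We follow the same general plan in
Section~\ref{sec.b}. Gaussian states were applied to the distribution of
phase shifts of obstacles in \cite{GI}, and the use of coherent states to
compute traces goes back at least to Berezin \cite{Be}.

The factor $e^{iM}$ is also familiar as the high velocity limit of the
scattering operator; see Arians \cite{Ar}, who uses the method of Enss and
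Weder \cite{EW}. That limit concerns states spread over a range of
energies, whereas \eqref{eq.main} concerns each energy separately.
The resolvent bound of Lemma~\ref{lem.res} is known in much greater
generality \cite{Ro,EGS,MPS}. Our proof of it is the standard Morawetz
multiplier argument, as in \cite[Section~6]{RT} and
\cite[Section~2]{MPS}.

For the case $A\equiv0$, where the phases have to be rescaled, see
\cite{BP1}. For the distribution of phase shifts in the semiclassical
limit see \cite{GHZ,GH}, and for the symbol of the scattering matrix at a
fixed energy see \cite{Na}.

\subsection{Key steps of the proof of Theorem~\ref{thm.main}}
To every line $(\w,\xi)$ we attach a coherent state
$f_{\w,\xi}\in L^2(\sph)$ in such a way that $\Tr\varphi(S(k))$ is an
integral of $(\varphi(S(k))f_{\w,\xi},f_{\w,\xi})$ over all lines. Two
facts are then needed.

The first is that $f_{\w,\xi}$ is an approximate eigenvector of $S(k)$
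with the eigenvalue $e^{iM(\w,\xi)}$ (Lemma~\ref{lem.quasi}). The free wave
generated by $f_{\w,\xi}$ is a beam of width of order $k^{-1/2}$ around
the line. We multiply it by the usual eikonal phase factor, with the phase
evaluated \emph{on the axis of the beam}. This factor depends on one
variable only, so the incoming and outgoing data of the product can be
found exactly from the one-dimensional Green function.

The second is that distant lines contribute little
(Lemma~\ref{lem.tail}). We bound their contribution by a small multiple of
the number of eigenvalues being counted. This term can be absorbed, so no
Schatten class estimates are needed, however close $\rho$ is to $1$.

\section{The scattering matrix on coherent states}
\label{sec.b}

\subsection{The scattering matrix}
\label{sec.S}
Decreasing $\rho$ if necessary, we assume that $1<\rho<2$. Throughout,
$n=d-1$ and $k\geq2$. Constants denoted by $C$ do not depend on $k$, $\w$,
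$\xi$ or on the parameters $\e$ and $L$ below. We write $\norm{\cdot}$ and
$(\cdot,\cdot)$ for the norm and the inner product in $L^2$. Let $L^2_\pm$
be the spaces of functions on $\R^d$ with the norms
$\norm{u}_\pm=\norm{\jap{x}^{\pm\rho/2}u}$, and let $\mathsf H^1_-$ be the
space with the norm $\norm{u}_-+\norm{\nabla u}_-$. The perturbation
$$
W=H-H_0=2iA\cdot\nabla+V+\abs{A}^2+i\diverge A
$$
satisfies
\begin{equation}
\label{eq.W}
\abs{Wu}\leq C\jap{x}^{-\rho}(\abs{u}+\abs{\nabla u}),
\end{equation}
and so it is bounded from $\mathsf H^1_-$ to $L^2_+$.

For $g\in L^2(\sph)$, define a solution of $(H_0-k^2)u=0$ by
$$
(Eg)(x)=\Bigl(\frac{k}{2\pi}\Bigr)^{n/2}
\int_\sph e^{ikx\cdot\theta}g(\theta)\,\dd\theta .
$$
The operator $E$ is injective, since a measure is determined by its
Fourier transform. Given $\w\in\sph$, denote by $\theta_\perp$ the
orthogonal projection of $\theta$ onto $\Lambda_\w$. On the hemisphere
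$\theta\cdot\w>0$ we have $\dd\theta_\perp=(\theta\cdot\w)\dd\theta$.
Thus, for $g$ supported in the cap $\theta\cdot\w\geq1/2$, Plancherel's
theorem gives
\begin{equation}
\label{eq.planch}
\int_{\Lambda_\w}\abs{(Eg)(\xi+t\w)}^2\dd\xi
=\int_\sph\frac{\abs{g(\theta)}^2}{\theta\cdot\w}\,\dd\theta,
\qquad t\in\R .
\end{equation}
If $x=\xi+t\w$ and $\abs{x}\geq L$, then $3\jap{x}\geq1+L+\abs{t}$.
Integrating \eqref{eq.planch} against $(1+L+\abs{t})^{-\rho}\dd t$ and
covering the sphere by finitely many caps, we obtain the usual trace
estimate
\begin{equation}
\label{eq.trace}
\norm{\one_{\abs{x}\geq L}Eg}_-
+k^{-1}\norm{\one_{\abs{x}\geq L}\nabla Eg}_-
\leq C(1+L)^{(1-\rho)/2}\norm{g},\qquad L\geq0,
\end{equation}
for all $g\in L^2(\sph)$; for the gradient we have used
$\partial_jEg=ikE(\theta_jg)$. In particular, $E$ maps into
$\mathsf H^1_-$, and $E^*:L^2_+\to L^2(\sph)$ is bounded uniformly in $k$.

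The operators $\Gamma(k)=(4\pi k)^{-1/2}E^*$ give the standard spectral
representation of $H_0$. If
$\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ are the wave
operators, then in this representation $\Omega_+^*\Omega_-$ acts as
multiplication by the scattering matrix $S(k)$, which is chosen to be
continuous in $k$. Put $R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$. We
need the limiting absorption principle and the stationary formula for
$S(k)$; see \cite{Ku} and \cite[Chapter~1]{Ya2}.

\begin{proposition}
\label{prop.stat}
Assume \eqref{eq.decay}, and let $k^2$ not be an eigenvalue of $H$. Then
the limits $R_0^\pm=R_0(k^2\pm i0)$ and $R^+=R(k^2+i0)$ exist in the norm
of operators from $L^2_+$ to $\mathsf H^1_-$, and
\begin{equation}
\label{eq.stone}
R_0^+-R_0^-=\frac{i}{2k}EE^* .
\end{equation}
The operator $S(k)$ is unitary, $S(k)-I$ is compact, and
\begin{equation}
\label{eq.stat}
S(k)=I+ZWE,\qquad\text{where}\quad Z=\frac1{2ik}E^*(I-WR^+).
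\end{equation}
\end{proposition}

In terms of $\Gamma$, these are the familiar formulas
$R_0^+-R_0^-=2\pi i\Gamma^*\Gamma$ and
$S=I-2\pi i\Gamma(W-WR^+W)\Gamma^*$. Passing to the limit in the resolvent
identity, we also get
\begin{equation}
\label{eq.resid}
(I-WR^+)(I+WR_0^+)=I\quad\text{on } L^2_+ .
\end{equation}

\subsection{A resolvent estimate}

\begin{lemma}
\label{lem.res}
There exists $k_0\geq2$ such that for all $k\geq k_0$, the number $k^2$ is
not an eigenvalue of $H$ and
\begin{equation}
\label{eq.Z}
\norm{ZF}\leq Ck^{-1}\norm{F}_+,\qquad F\in L^2_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ belong to the Sobolev space $\mathsf H^2(\R^d)$, and suppose that
\begin{equation}
\label{eq.helm}
Hu=(k^2+i\e)u+F,\qquad 0\leq\e\leq1,\quad F\in L^2_+ .
\end{equation}
It suffices to prove that for large $k$,
\begin{equation}
\label{eq.apriori}
N:=\norm{\nabla u}_-+k\norm{u}_-\leq C\norm{F}_+ .
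\end{equation}
Indeed, the case $\e=0$, $F=0$ excludes eigenvalues. Taking
$u=R(k^2+i\e)F$ and letting $\e\to+0$, we then get
$\norm{WR^+F}_+\leq C\norm{F}_+$, which gives \eqref{eq.Z}.

1) Let $a(x)=\psi(\jap{x})$, where $\psi'(s)=2-s^{1-\rho}$. Then
$\partial^\alpha a=O(\jap{x}^{1-\abs{\alpha}})$. With $s=\jap{x}$ and
$e=x/s$, the Hessian of $a$ is
$$
a''=\psi''(s)\,e\otimes e+\frac{\psi'(s)}{s}(I-e\otimes e)
\geq(\rho-1)\jap{x}^{-\rho}I .
$$
The operator $D=2\nabla a\cdot\nabla+\Delta a$ is skew-symmetric, and
$$
[H,D]=-4\diverge a''\nabla+Q,\qquad Q=-\Delta^2a+[W,D].
$$
Here $Q$ is a first order operator with coefficients $O(\jap{x}^{-\rho})$,
so $\abs{(Qu,u)}\leq Ck^{-1}N^2$. The identity
$2\Re(Hu,Du)=4(a''\nabla u,\nabla u)+(Qu,u)$ holds on $C_0^\infty$, and
hence on $\mathsf H^2$. Substituting \eqref{eq.helm} and using
$\Re(u,Du)=0$, we find
\begin{equation}
\label{eq.m1}
\norm{\nabla u}_-^2
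\leq C\bigl(\e\abs{(u,Du)}+\norm{F}_+N+k^{-1}N^2\bigr).
\end{equation}

2) Take the inner product of \eqref{eq.helm} with $u$. Since $A$ and $V$
are bounded, the imaginary and real parts give
$\e\norm{u}^2\leq\abs{(F,u)}$ and
$\norm{\nabla u}^2\leq Ck^2\norm{u}^2+2\abs{(F,u)}$. Therefore
\begin{equation}
\label{eq.m2}
\e\abs{(u,Du)}\leq C\e\bigl(k\norm{u}^2+k^{-1}\norm{\nabla u}^2\bigr)
\leq Ck\abs{(F,u)}\leq C\norm{F}_+N .
\end{equation}

3) Take the inner product of \eqref{eq.helm} with $\jap{x}^{-\rho}u$ and
integrate by parts once. The real part gives
\begin{equation}
\label{eq.m3}
k^2\norm{u}_-^2\leq\norm{\nabla u}_-^2+\norm{F}_+N+Ck^{-1}N^2 .
\end{equation}
By \eqref{eq.m1}--\eqref{eq.m3}, we have
$N^2\leq C\norm{F}_+N+Ck^{-1}N^2$, and \eqref{eq.apriori} follows for
large $k$.
\end{proof}

\subsection{Coherent states}
Fix a real radial function $\chi\in C_0^\infty(\R^n)$, supported in the
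unit ball, with $\int\chi^2=1$. Being radial, it can be regarded as a
function on any $\Lambda_\w$. For $\w\in\sph$ and $\xi\in\Lambda_\w$, set
$$
f_{\w,\xi}(\theta)=k^{n/4}(\theta\cdot\w)_+\,
\chi(\sqrt k\,\theta_\perp)\,e^{-ik\xi\cdot\theta},\qquad\theta\in\sph,
$$
where $s_+=\max\{s,0\}$. On the support of this function we have
$\theta\cdot\w\geq(1-k^{-1})^{1/2}>1/2$. We equip the set of lines with the
measure $\dd m=(2\pi)^{-n}\dd\xi\,\dd\w$.

\begin{lemma}
\label{lem.cs}
We have $(1-k^{-1})^{1/2}\leq\norm{f_{\w,\xi}}^2\leq1$. For every finite
rank operator $B$ on $L^2(\sph)$,
\begin{equation}
\label{eq.tr}
k^{-n}\Tr B=\int(Bf_{\w,\xi},f_{\w,\xi})\,\dd m .
\end{equation}
\end{lemma}

\begin{proof}
Put $P(\theta,\w)=k^{n/2}(\theta\cdot\w)_+\chi(\sqrt k\,\theta_\perp)^2$.
The substitution $\eta=\sqrt k\,\theta_\perp$ shows that
$\int P\,\dd\theta=1$. As $\abs{f_{\w,\xi}}^2=(\theta\cdot\w)P$, this
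proves the first claim. Since $P$ depends only on $\theta\cdot\w$, we also
have $\int P\,\dd\w=1$. Now
$(g,f_{\w,\xi})=(2\pi/k)^{n/2}E(gf_{\w,0})(\xi)$, so by
\eqref{eq.planch},
$$
\int\abs{(g,f_{\w,\xi})}^2\dd m
=k^{-n}\int_\sph\int_\sph\abs{g(\theta)}^2P(\theta,\w)\,\dd\theta\,\dd\w
=k^{-n}\norm{g}^2 .
$$
This is \eqref{eq.tr} for $B=(\cdot,g)g$, and such operators span the
finite rank operators.
\end{proof}

Next we describe the beam $Ef_{\w,\xi}$ in the coordinates
\begin{equation}
\label{eq.coord}
x=\xi+t\w+k^{-1/2}y,\qquad t\in\R,\quad y\in\Lambda_\w;
\qquad\dd x=k^{-n/2}\dd y\,\dd t .
\end{equation}
Denote $\gamma(t,y)=1+\abs{y}/\jap{t}$.

\begin{lemma}
\label{lem.beam}
Let $u=Ef_{\w,\xi}$. There is a function $\beta(t,y)$, depending on $k$
and $\w$ but not on $\xi$, such that
\begin{equation}
\label{eq.beam}
\abs{u}+k^{-1/2}\abs{\nabla u-ik\w u}\leq k^{n/4}\beta,
\qquad
\sup_{t\in\R}\int_{\Lambda_\w}\gamma^4\beta^2\,\dd y\leq C .
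\end{equation}
\end{lemma}

\begin{proof}
The substitution $\eta=\sqrt k\,\theta_\perp$ gives
$u=k^{n/4}e^{ikt}b(t,y)$, where
$$
b(t,y)=(2\pi)^{-n/2}\int_{\Lambda_\w}
e^{iy\cdot\eta-itp(\eta)}\chi(\eta)\,\dd\eta,
\qquad
p(\eta)=\frac{\abs{\eta}^2}{1+\sqrt{1-\abs{\eta}^2/k}} .
$$
So the first inequality holds with
$\beta=\abs{b}+\abs{\partial_tb}+\abs{\nabla_yb}$. On the unit ball, $p$
and its derivatives are bounded uniformly in $k\geq2$. Hence the
$\eta$-derivatives of order $j$ of $e^{-itp}\chi$, $e^{-itp}p\chi$ and
$e^{-itp}\eta\chi$ are $O(\jap{t}^j)$. By Plancherel's theorem,
$\int\abs{y}^{2j}\beta^2\dd y\leq C\jap{t}^{2j}$ for $j=0,2$, which gives
the second inequality.
\end{proof}

\subsection{Coherent states as approximate eigenvectors}

\begin{lemma}
\label{lem.quasi}
For all $k\geq k_0$, $\w\in\sph$ and $\xi\in\Lambda_\w$,
$$
\norm{(S(k)-e^{iM(\w,\xi)})f_{\w,\xi}}\leq C\jap{\xi}k^{-1/2}.
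$$
\end{lemma}

\begin{proof}
Write $f=f_{\w,\xi}$, $u=Ef$ and $M=M(\w,\xi)$. In the coordinates
\eqref{eq.coord}, set
$$
\phi(t)=\int_{-\infty}^tA(\xi+s\w)\cdot\w\,\dd s,\qquad
J(t)=e^{i\phi(t)},\qquad r=(H-k^2)(Ju),
$$
so that $J(-\infty)=1$ and $J(+\infty)=e^{iM}$. By \eqref{eq.Z}, it
suffices to prove that
\begin{equation}
\label{eq.two}
\norm{r}_+\leq C\jap{\xi}k^{1/2}
\qquad\text{and}\qquad
Zr=(S(k)-e^{iM})f .
\end{equation}

1) Conjugation by $J$ replaces $A$ by $\wt A=A-\phi'(t)\w$. Since
$(H_0-k^2)u=0$, we get
$$
J^{-1}r=-2k(\wt A\cdot\w)u+2i\wt A\cdot(\nabla u-ik\w u)
+(V+\abs{\wt A}^2+i\diverge\wt A)u .
$$
On the hyperplane $x\cdot\w=t$ we have $\jap{x}\geq\jap{t}$. Thus $\wt A$,
$\diverge\wt A$ and $V$ are $O(\jap{t}^{-\rho})$, and by the mean value
theorem in this hyperplane,
$$
\abs{\wt A\cdot\w}\leq\abs{A(x)-A(\xi+t\w)}
\leq Ck^{-1/2}\abs{y}\jap{t}^{-\rho-1}.
$$
By \eqref{eq.beam}, it follows that
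$\abs{r}\leq Ck^{1/2}\jap{t}^{-\rho}\gamma\,k^{n/4}\beta$. Since
$\jap{x}\leq2\jap{\xi}\jap{t}\gamma$ and $1<\rho<2$,
$$
\norm{r}_+^2\leq C\jap{\xi}^2k\int_\R\jap{t}^{-\rho}
\int_{\Lambda_\w}\gamma^4\beta^2\,\dd y\,\dd t\leq C\jap{\xi}^2k .
$$

2) In the rest of the proof $k$ is fixed. Let $G=(H_0-k^2)(Ju)$. Then
$G=r-W(Ju)\in L^2_+$, because $Ju\in\mathsf H^1_-$. We claim that
\begin{equation}
\label{eq.inout}
R_0^+G=(J-1)u,\qquad R_0^-G=(J-e^{iM})u .
\end{equation}
Take the Fourier transform in the directions orthogonal to $\w$, with the
dual variable $\zeta\in\Lambda_\w$. The transform of $u$ is
$e^{i\kappa t}h(\zeta)$, where $\kappa=(k^2-\abs{\zeta}^2)^{1/2}$ and $h$
is smooth and supported in $\abs{\zeta}\leq\sqrt k$; on this set
$\kappa\geq k/\sqrt2$. The transform of $G$ is $qh$, where
$q=(-\partial_t^2-\kappa^2)(Je^{i\kappa t})$. Note that $J'$ and $J''$, and
hence $q$, are $O(\jap{t}^{-\rho})$, and that
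\begin{equation}
\label{eq.q}
e^{-i\kappa t}q=-(J'+2i\kappa J)',\qquad
e^{i\kappa t}q=-(J'e^{2i\kappa t})' .
\end{equation}
The operator $R_0(k^2\pm i\e)$ becomes convolution in $t$ with
$\frac{i}{2\lambda}e^{i\lambda\abs{t}}$, where $\lambda^2=\kappa^2\pm i\e$
and $\Im\lambda>0$. As $\e\to+0$ we have $\lambda\to\pm\kappa$. By
dominated convergence, the transform of $R_0^\pm G$ is the product of $h$
and
$$
\pm\frac{i}{2\kappa}\int_\R e^{\pm i\kappa\abs{t-s}}q(s)\,\dd s
=\bigl(J(t)-J(\mp\infty)\bigr)e^{i\kappa t}.
$$
To evaluate the integral we have split it at $s=t$ and used \eqref{eq.q};
the two terms containing $J'(t)$ cancel. This proves \eqref{eq.inout}.

3) Subtracting the identities \eqref{eq.inout} and using \eqref{eq.stone},
we get $\frac{i}{2k}EE^*G=(e^{iM}-1)Ef$. Since $E$ is injective,
$\frac1{2ik}E^*G=(1-e^{iM})f$. The first identity in \eqref{eq.inout} also
gives
$$
r=G+W(Ju)=(I+WR_0^+)G+WEf .
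$$
Applying $Z$ and using \eqref{eq.resid} and \eqref{eq.stat}, we obtain
$$
Zr=\frac1{2ik}E^*G+(S(k)-I)f=(S(k)-e^{iM})f ,
$$
which completes the proof of \eqref{eq.two}.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

Choose $\delta>0$ such that $\varphi(z)=0$ for $\abs{z-1}<\delta$. From now
on $k\geq k_0$, and constants may depend on $\delta$. Let $\Pi$ be the
spectral projection of $S(k)$ for the set $\{z\in\T:\abs{z-1}\geq\delta\}$.
It has finite rank, because $S(k)-I$ is compact.

\subsection{The contribution of distant lines}

\begin{lemma}
\label{lem.tail}
For every $L\geq1$,
$$
\limsup_{k\to\infty}\int_{\abs{\xi}>2L}\norm{\Pi f_{\w,\xi}}^2\dd m
\leq CL^{1-\rho}.
$$
\end{lemma}

\begin{proof}
1) Using \eqref{eq.stat}, write $S(k)-I=T_1+T_2$, where
$$
T_1=Z\one_{\abs{x}<L}WE,\qquad T_2=Z\one_{\abs{x}\geq L}WE .
$$
By \eqref{eq.Z}, \eqref{eq.W} and \eqref{eq.trace}, we have
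$\norm{T_2}^2\leq CL^{1-\rho}$. By \eqref{eq.Z}, \eqref{eq.W} and
\eqref{eq.beam},
$$
\norm{T_1f_{\w,\xi}}^2\leq C\int_{\abs{x}<L}k^{n/2}\beta(t,y)^2\,\dd x,
\qquad t=x\cdot\w,\quad y=\sqrt k\,(x-t\w-\xi).
$$
If $\abs{x}<L$ and $\abs{\xi}>2L$, then $\abs{y}\geq\sqrt k\,L$ and
$\jap{t}\leq2L$, so $\gamma\geq\sqrt k/2$. Integrate first over $\xi$, with
$x$ and $\w$ fixed. Since $k^{n/2}\dd\xi=\dd y$ and
$\int_{\gamma\geq\sqrt k/2}\beta^2\dd y\leq Ck^{-2}$ by \eqref{eq.beam},
we get
\begin{equation}
\label{eq.T1}
\int_{\abs{\xi}>2L}\norm{T_1f_{\w,\xi}}^2\dd m\leq CL^dk^{-2}.
\end{equation}

2) Put $\nu_k=k^{-n}\rank\Pi$. By the spectral theorem,
$\Pi=K(S(k)-I)=KT_1+KT_2$ for an operator $K$ with
$\norm{K}\leq\delta^{-1}$ and $\rank K=\rank\Pi$. Formula \eqref{eq.tr}
with $B=(KT_2)^*KT_2$ gives
$$
\int\norm{KT_2f_{\w,\xi}}^2\dd m=k^{-n}\Tr B
\leq\nu_k\norm{KT_2}^2\leq CL^{1-\rho}\nu_k .
$$
Together with \eqref{eq.T1}, this yields
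\begin{equation}
\label{eq.tail}
\int_{\abs{\xi}>2L}\norm{\Pi f_{\w,\xi}}^2\dd m
\leq CL^dk^{-2}+CL^{1-\rho}\nu_k .
\end{equation}

3) It remains to see that $\nu_k$ is bounded. By \eqref{eq.tr} with
$B=\Pi$, the bound $\norm{f_{\w,\xi}}\leq1$ and \eqref{eq.tail},
$$
\nu_k=\int\norm{\Pi f_{\w,\xi}}^2\dd m
\leq CL^n+CL^dk^{-2}+CL^{1-\rho}\nu_k
$$
for all $L\geq1$. Use this with one fixed $L$ for which
$CL^{1-\rho}\leq1/2$. As $\nu_k$ is finite, we conclude that
$\nu_k\leq C$.
\end{proof}

\subsection{Passage to the limit}
Fix a line $(\w,\xi)$, and write $f=f_{\w,\xi}$ and $z_0=e^{iM(\w,\xi)}$.
For every $\e>0$ there is $C_\e$ such that
$\abs{\varphi(z)-\varphi(z_0)}\leq\e+C_\e\abs{z-z_0}$ on $\T$. By the
spectral theorem,
$$
\norm{(\varphi(S(k))-\varphi(z_0))f}\leq\e+C_\e\norm{(S(k)-z_0)f}.
$$
Since $\norm{f}\to1$, Lemma~\ref{lem.quasi} shows that
$(\varphi(S(k))f,f)\to\varphi(z_0)$ as $k\to\infty$. By bounded
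convergence, for every $L\geq1$,
\begin{equation}
\label{eq.near}
\lim_{k\to\infty}\int_{\abs{\xi}\leq2L}
(\varphi(S(k))f_{\w,\xi},f_{\w,\xi})\,\dd m
=\int_{\abs{\xi}\leq2L}\varphi(e^{iM})\,\dd m .
\end{equation}
By \eqref{eq.decay} we have $\abs{M(\w,\xi)}\leq C\jap{\xi}^{1-\rho}$, so
for large $L$ the last integral equals $\int\varphi(e^{iM})\dd m$.
On the other hand, $\varphi(S(k))=\Pi\varphi(S(k))\Pi$, and so
$$
\abs{(\varphi(S(k))f,f)}\leq\norm{\varphi}_\infty\norm{\Pi f}^2 .
$$
Now apply \eqref{eq.tr} to $B=\varphi(S(k))$. Using \eqref{eq.near} for
$\abs{\xi}\leq2L$ and Lemma~\ref{lem.tail} for $\abs{\xi}>2L$, we obtain,
for all large $L$,
$$
\limsup_{k\to\infty}
\Bigl\lvert k^{-n}\Tr\varphi(S(k))-\int\varphi(e^{iM})\,\dd m\Bigr\rvert
\leq C\norm{\varphi}_\infty L^{1-\rho}.
$$
Letting $L\to\infty$ gives \eqref{eq.main}. \qed

\end{document}
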